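\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title[Superelliptic Jacobians]{Superelliptic Jacobians are generic on whole residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We prove that three open conditions on a polynomial $f$ modulo a large prime $p$ force the Jacobian of $y^p=f(x)$ to be simple, with the largest possible Mumford--Tate group.
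\end{abstract}

\section*{Introduction}

Let $f$ be a separable complex polynomial of degree $d\ge 3$. Zarhin proved that the Jacobian of $y^p=f(x)$, for $p$ an odd prime, has endomorphism ring $\Z[\mu_p]$ if $d\ge5$ and $f$ has symmetric or alternating Galois group over some field of definition \cite{za}. This says nothing when, for instance, the roots of $f$ are rational. Occhipinti and Ulmer need no Galois hypothesis, but their conclusion is weaker: up to isogeny, only finitely many abelian varieties of a given dimension occur in the Jacobians of the curves $y^n=f(x)$, $n$ prime to $d$ \cite{ou}. Between these two theorems lies the question whether the Jacobians are simple for reasons which have nothing to do with the field of definition of $f$.

We show that they are. Take $f$ monic and a prime $p\ge 4d^2$. Suppose that some reduction $\bar f$ of $f$ modulo $p$ (definition \ref{d:red}) has the following properties:
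\begin{enumerate}
\item $\bar f$ has $d-1$ distinct critical values;
\item none of them is $0$;
\item their set is not stable under multiplication by any $c\ne1$.
\end{enumerate}

Write $A_n(f)$ for the new part of the Jacobian of $y^n=f(x)$; for $n=p$, it is the whole Jacobian. Our main results are then:
\begin{itemize}
\item For \emph{every} multiple $n$ of $p$, $A_n(f)$ is simple, with endomorphism ring $\Z[\mu_n]$ (theorem \ref{t:end}).
\item If $n$ is a power of $p$, the Mumford--Tate group and all the $l$-adic monodromy groups of $A_n(f)$ are full groups of unitary similitudes. The Mumford--Tate, Hodge and Tate conjectures hold for all its powers (theorem \ref{t:mt}).
\item If $f$ satisfies (1)--(3) in characteristic $0$, this applies to all but finitely many $p$ (corollary \ref{c:fixed}).
\end{itemize}
There is also a version for arbitrary cyclic covers of the line (theorem \ref{t:gen} and corollary \ref{c:all}).

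Here is another way to read the second result. Fix $p$ and $d$ and let $f$ vary. The $f$ whose Mumford--Tate group is not maximal form a countable union of subvarieties, the Hodge locus. The Zilber--Pink conjecture \cite{pi} leads one to expect that this union is not Zariski dense, hence that its reduction modulo $p$ is not dense either. We prove the latter statement, and the closed subset we find is defined by equations which do not depend on $p$.

The known general results are of a different nature. Hilbert's irreducibility theorem provides generic points over number fields \cite{no}. Over a curve, there are only finitely many $l$-adically exceptional points of bounded degree, under a hypothesis on the monodromy \cite{ct}. Loci where the Picard number jumps are $p$-adically nowhere dense \cite{mp}. For CM points on superelliptic loci, Chen, Lu and Zuo have finiteness theorems in a fixed large genus \cite{clz}. None of these exhibits a residue class all of whose points are generic, whatever their degree and ramification. Let us also mention that Mordell--Weil groups of non-isotrivial elliptic curves were recently shown to be finitely generated in Kummer towers \cite{mw}. Through Ulmer's rank formula \cite{ul}, this bears on our question for a fixed $f$ such that the curve $f(x)=tf(x')$ has genus $1$, that is, for a cubic.

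We do not prove the Zilber--Pink statement itself: we have no information on the residue classes where one of (1)--(3) fails. Nor do we treat the integers $n$ all of whose prime factors are small.

The method is to reduce at a prime which divides $n$. There the cover degenerates, and $A_n(f)$ becomes isogenous to $B^{d-1}$, with one factor for each critical point of $f$, where $B$ has complex multiplication by $\Q(\mu_n)$. An endomorphism commuting with $\mu_n$ thus becomes a matrix over $\Q(\mu_n)$. Each Galois conjugate of this matrix must preserve a space of holomorphic differentials. Now the conjugates under inertia all have the same reduction, while the corresponding spaces are moved by the powers of a diagonal matrix built from the critical values. There are too many of these spaces for a nonscalar matrix to preserve them all.

Section \ref{s:cov} fixes notation. Section \ref{s:disc} contains the only analytic computation we need. In section \ref{s:red} we describe the reduction of the new part, and in section \ref{s:per} we derive the constraint on endomorphisms. Sections \ref{s:pol} and \ref{s:mt} give the results for polynomials, and section \ref{s:gen} deals with arbitrary exponents.

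Several ingredients are borrowed. The appearance of Artin--Schreier curves at the zeros of $d\log f$ goes back to Coleman--McCallum \cite{cm} and Raynaud \cite{ra}; see also \cite{lm}. Playing cycles on the special fibre against the Hodge filtration is the principle of Berthelot--Ogus \cite{bo}, used in \cite{mp} and, on individual varieties, by Costa and Sert\"oz \cite{cs}. The passage from endomorphisms to Mumford--Tate groups in section \ref{s:mt} follows Ribet \cite{ri} and Xue--Zarhin \cite{xz1,xz2}.

\section{Cyclic covers}\label{s:cov}

\noindent{\bf Notation.} We write $\langle\alpha\rangle=\alpha-\lfloor\alpha\rfloor$, $\phi$ for Euler's function and $\End^0$ for $\End\otimes\Q$. Endomorphisms are always taken over an algebraically closed field.
\smallskip

Let $k$ be an algebraically closed field of characteristic $0$. Fix $m\ge3$, put $r=m-1$ and let
\[f=\prod_{i=1}^m(x-\lambda_i)^{b_i},\qquad b_0=-(b_1+\dots+b_m),\]
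where the $\lambda_i\in k$ are distinct and $b_0,\dots,b_m$ are nonzero integers. Let $n$ be a positive integer which divides none of $b_0,\dots,b_m$, with $\gcd(n,b_1,\dots,b_m)=1$.

Let $X$ be the smooth projective model of $y^n=f(x)$. The group $\mu_n$ acts on it by $y\mapsto\zeta y$, hence on $J=\Jac(X)$ by Albanese functoriality. The \emph{new part} $A=A_n(f)$ is the largest quotient of $J$ on which a generator of $\mu_n$ is killed by the $n$-th cyclotomic polynomial. Thus $\Z[\mu_n]\subset k$ acts on $A$. We set $E=\Q(\mu_n)$, and write $\End^0_E(A)$ for the centraliser of $E$ in $\End^0(A)$.

For $j$ prime to $n$, let $\sigma_j$ be the automorphism $\zeta\mapsto\zeta^{-j}$ of $E$. Let $\Omega_j$ be the space of holomorphic differentials on $X$ on which $\zeta\in\mu_n$ acts by $\zeta^{-j}$. The space of invariant differentials of $A$ is the sum of the $\Omega_j$, $j\in(\Z/n)^*$, and $E$ acts on $\Omega_j$ through $\sigma_j$. Put
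\[h(\alpha)=\sum_{i=0}^m\langle\alpha b_i\rangle-1,\qquad h_j=h(j/n).\]

\begin{lemma}\label{l:forms}
The space $\Omega_j$ consists of the forms
\begin{equation}\label{e:forms}
y^{-j}\prod_{i=1}^m(x-\lambda_i)^{\lfloor jb_i/n\rfloor}P(x)\,dx,\qquad P\in k[x],\quad\deg P<h_j.
\end{equation}
We have $h_j+h_{-j}=r$, hence $\dim A=r\phi(n)/2$.
\end{lemma}

\begin{proof}
Let $g\in k(x)$. The form $y^{-j}g\,dx$ is holomorphic above a point of $\mathbb P^1$ if and only if its order, measured in a local parameter of $\mathbb P^1$, is $>-1$. At finite points, this says that it has the shape \eqref{e:forms} with $P$ a polynomial. At infinity, it says that $\deg P<\sum_{i\ge1}\langle jb_i/n\rangle-1$, which is equivalent to $\deg P<h_j$. The rest follows from $\langle\alpha\rangle+\langle-\alpha\rangle=1$ for $\alpha\notin\Z$.
\end{proof}

\begin{defn}\label{d:red}
a) Let $p$ be an odd prime not dividing $b_0\cdots b_m$. A \emph{reduction of $f$ modulo $p$} is a function $\bar f=\prod(x-\bar\lambda_i)^{b_i}$, where the $\bar\lambda_i$ are distinct and are the images of the $\lambda_i$ under a ring homomorphism $\Z[\lambda_1,\dots,\lambda_m]\to\Fb$.\\
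b) The \emph{critical points} of $\bar f$ are the zeros of $d\log\bar f$. Counted with multiplicity, there are $r$ of them, all different from the $\bar\lambda_i$ and from $\infty$. We say that $\bar f$ is \emph{Morse} if they are distinct.\\
c) A \emph{chamber} is an open subinterval of $(0,1)$ containing no $\alpha$ such that one of $\alpha b_0,\dots,\alpha b_m$ is an integer. On a chamber, $h(\alpha)$ and the $\lfloor\alpha b_i\rfloor$ are constant.
\end{defn}

\begin{lemma}\label{l:spec}
Let $\bar f$ be a reduction of $f$ modulo $p$. There is a function $f'=\prod(x-\lambda'_i)^{b_i}$, with $\lambda'_i\in\overline\Q\cap\overline\Z_p$, such that
\begin{enumerate}
\item[(i)] $f'$ reduces to $\bar f$, up to an automorphism of $\Fb$;
\item[(ii)] $\End^0(A_n(f))$ embeds into $\End^0(A_n(f'))$, compatibly with $E$;
\item[(iii)] for every prime $l$, the $l$-adic monodromy group of $A_n(f)$ over a finitely generated field has dimension at least that of $A_n(f')$.
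\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\Z[\lambda_1,\dots,\lambda_m]$ is flat and of finite type over $\Z$. Hence the closed point defining $\bar f$ lies on an integral closed subscheme which is quasi-finite and dominant over $\Z$. This gives $f'$ and (i). The abelian variety $A_n(f')$ is then a good specialisation of $A_n(f)$ in characteristic $0$, whence (ii) and (iii).
\end{proof}

\section{A computation on a disc}\label{s:disc}

In sections \ref{s:disc}--\ref{s:per}, $p$ is an odd prime dividing $n$, and $e=n/p$. We denote by $L\subset\overline\Q_p$ a finite extension of $\Q_p$ containing $\mu_n$, which we enlarge whenever necessary, and by $\cO$ its ring of integers. A bar denotes reduction.

Choose $\pi,c\in L$ with $\pi^{p-1}=-p$ and $c^2=e\pi^p$. Put $\rho=|c|$, so that $\rho^2=|n\pi|$. On the disc $|t|\le\rho$, the $i$-th term of the binomial series
\[u(t)=(1+t^2)^{1/e}\]
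has norm at most $|\pi|^{pi}/|i!|\le|\pi|^{(p-1)i+1}$ for $i\ge1$. So the series converges there, and its terms of index $\ge2$ have norm $<|\pi|^p$. Let $D$ be the affinoid
\[D=\{(t,v)\mid |t|\le\rho,\ v^p=u(t)\}.\]
Note that $v^n=1+t^2$ on $D$.

Substituting $t=cT$ and $v=1+\pi W$ and dividing by $\pi^p$, we get a smooth formal model of $D$ with special fibre
\[Z^0:\quad W^p-W=T^2.\]
The group $\mu_p$ acts on $Z^0$ by the translations $W\mapsto W+a$, $a\in\mathbb F_p$. The smooth completion $Z$ of $Z^0$ has genus $(p-1)/2$, and every nontrivial character of $\mu_p$ occurs once in its first $l$-adic cohomology group.

Write $\omega\sim\omega'$ if $\omega-\omega'$ is the differential of an analytic function on $D$.

\begin{prop}\label{p:disc}
Let $j$ be prime to $p$ and $\theta_j=v^{-j}dt$.\\
a) For any $g\in\cO[[t]]$, there is $\gamma\in\cO$ such that $g\theta_j\sim\gamma\theta_j$ and $\bar\gamma=\overline{g(0)}$.\\
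b) $\theta_j\not\sim0$.
\end{prop}

\begin{proof}
Put $\alpha=j/n$, so that $|i-2\alpha|=|n|^{-1}$ for every integer $i$. For $i\ge1$, we have
\begin{equation}\label{e:rec}
d\bigl(v^{-j}(1+t^2)t^{i-1}\bigr)=\bigl((i-1)t^{i-2}+(i+1-2\alpha)t^i\bigr)\theta_j.
\end{equation}

a) Since $\rho\le|n|^{1/2}$, induction on $i$ using \eqref{e:rec} gives
\[t^i\theta_j=\gamma_i\theta_j+dG_i,\qquad \gamma_0=1,\quad|\gamma_i|\le|n|^{i/2},\quad\sup\nolimits_D|G_i|\le|n|^{(i+1)/2}.\]
If $g=\sum g_it^i$, the series $\sum g_iG_i$ converges on $D$, and we may take $\gamma=\sum g_i\gamma_i$.

b) Suppose that $\theta_j=dG$. Projecting onto an eigenspace of $\mu_p$, we may assume that
\[G=v^{-j}(1+t^2)\sum_{i\ge1}a_it^{i-1},\qquad|a_i|\rho^i\to0.\]
By \eqref{e:rec}, $a_2=1$ and $(i+1)a_{i+2}=-(i+1-2\alpha)a_i$. Hence
\[|a_{2s+2}|\rho^{2s}=\frac{|\pi|^s}{|3\cdot5\cdots(2s+1)|}.\]
For $2s+1=p^\nu$, the $p$-adic valuation of $3\cdot5\cdots(2s+1)$ is
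\[\sum_{i=1}^\nu\frac{p^{\nu-i}+1}2=\frac s{p-1}+\frac\nu2.\]
So $|a_{2s+2}|\rho^{2s}=|p|^{-\nu/2}$, which does not tend to $0$.
\end{proof}

\section{Reduction of the new part}\label{s:red}

We now assume that $k=\overline\Q_p$, that the $\lambda_i$ lie in $\cO$, and that their residues define a Morse reduction of $f$. The zeros $\xi$ of $d\log f$ then lie in $\cO$ and have distinct residues. We use them as an index set of cardinality $r$.

\subsection{The affinoids}
For each $\xi$, the value $f(\xi)$ is a unit, and $f(x)/f(\xi)-1$ is the product of $(x-\xi)^2$ by a unit of $\cO[[x-\xi]]$. As $p$ is odd, there is a series
\[x_\xi(t)=\xi+c_\xi t+\dots\in\cO[[t]],\quad c_\xi\in\cO^*,\qquad f(x_\xi(t))=f(\xi)(1+t^2).\]
Choose $w_\xi\in\cO^*$ with $w_\xi^n=f(\xi)$. We obtain a $\mu_p$-equivariant open immersion
\[\iota_\xi:D\to X^{\rm an},\qquad(t,v)\mapsto(x_\xi(t),w_\xi v).\]
The inverse image in $X$ of the disc $|x-\xi|\le\rho$ is the disjoint union of the $e$ affinoids $\zeta\iota_\xi(D)$, $\zeta\in\mu_n/\mu_p$.

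Let $a_\xi:D\to A^{\rm an}$ be the composition of $\iota_\xi$, an Abel--Jacobi map with base point in $\iota_\xi(D)$, and the projection $J\to A$.

We need two facts on the stable model $\mathcal X$ of $X$ (\cite{bl}, \cite[ch. 9]{blr}).
\begin{itemize}
\item Suppose that an affinoid subdomain of $X^{\rm an}$ has a smooth affine formal model whose special fibre is geometrically irreducible of positive genus. Then this model is an open formal subscheme of the completion of $\mathcal X$.
\item $\Pic^0(\mathcal X)$ is the identity component of the N\'eron model of $J$. Its special fibre $\bar J$ is an extension, by a torus, of the product of the Jacobians of the normalised components of the special fibre of $\mathcal X$.
\end{itemize}

\subsection{The isogeny}
Let $B'=\Z[\mu_n]\otimes_{\Z[\mu_p]}\Jac(Z)$ be the induced abelian variety; in this formula only, the brackets denote group rings. Let $B$ be its new part, defined as for $J$. Every faithful character of $\mu_n$ occurs once in the first cohomology group of $B'$. Hence $2\dim B=[E:\Q]$, and
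\begin{equation}\label{e:B}
\End^0_E(B)=E.
\end{equation}

\begin{prop}\label{p:red}
a) $A$ has good reduction $\bar A$.\\
b) The map $a_\xi$ reduces to a morphism $Z^0\to\bar A$, which induces a $\mu_n$-equivariant homomorphism $\beta_\xi:B\to\bar A$.\\
c) The sum of the $\beta_\xi$ is an isogeny $B^r\to\bar A$.
\end{prop}

\begin{proof}
The $re$ affinoids $\zeta\iota_\xi(D)$ are disjoint. They therefore give $re$ copies of $Z^0$ in the smooth locus of $\mathcal X$, lying on distinct components of the special fibre. This yields a $\mu_n$-equivariant surjection $\bar J\to(B')^r$. Let $G\subseteq\bar J$ be the subgroup generated by differences of points belonging to a same copy. It is connected, stable under $\mu_n$, and maps onto $(B')^r$.

Let us work with semi-abelian varieties up to isogeny, and let $\varepsilon$ be the idempotent of the rational group algebra of $\mu_n$ attached to the faithful characters. Then $\varepsilon\bar J$ is the identity component of the reduction of $A$, so it has dimension $r\phi(n)/2$ by lemma \ref{l:forms}. It contains $\varepsilon G$, which maps onto the abelian variety $B^r$ of the same dimension. Hence $\varepsilon\bar J=\varepsilon G$ is an abelian variety. This proves a), and shows that $G\to\bar A$ is surjective.

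The Abel--Jacobi map extends to a morphism from the formal model of $\iota_\xi(D)$ to $\Pic^0(\mathcal X)$, so $a_\xi$ has a reduction $Z^0\to\bar A$. It commutes with $\mu_p$ up to translations. We get an equivariant homomorphism $\Jac(Z)\to\bar A$, hence b). The image of $\sum\beta_\xi$ is the image of $G$, and c) follows by comparing dimensions.
\end{proof}

\begin{cor}\label{c:matrix}
For $\varphi\in\End^0_E(A)$, there is a unique matrix $M(\varphi)\in M_r(E)$ such that
\[\bar\varphi\circ\beta_\xi=\sum_\eta M(\varphi)_{\xi\eta}\circ\beta_\eta\quad\text{for all }\xi.\]
The map $M$ is $E$-linear and injective, and $M(1)=1$.
\end{cor}

\begin{proof}
By \eqref{e:B} and proposition \ref{p:red} c), the $\beta_\eta$ form a basis of the $E$-vector space of $E$-linear homomorphisms from $B$ to $\bar A$ up to isogeny. Injectivity follows from that of $\End^0(A)\to\End^0(\bar A)$.
\end{proof}

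\section{Periods}\label{s:per}

We keep the assumptions of section \ref{s:red}. Let $j$ be prime to $n$, and let $\omega\in\Omega_j$ be the form \eqref{e:forms} with $P\in\cO[x]$. Then $a_\xi^*\omega=\iota_\xi^*\omega=g\theta_j$, where $g\in\cO[[t]]$ and
\[g(0)=u_{j,\xi}P(\xi),\qquad u_{j,\xi}=c_\xi w_\xi^{-j}\prod_{i=1}^m(\xi-\lambda_i)^{\lfloor jb_i/n\rfloor}\in\cO^*.\]
By proposition \ref{p:disc}, there is a unique linear map $\Per_j:\Omega_j\to k^r$ such that
\[a_\xi^*\omega\sim\Per_j(\omega)_\xi\,\theta_j.\]
For $P\in\cO[x]$, the vector $\Per_j(\omega)$ is integral and reduces to $(\bar u_{j,\xi}\bar P(\bar\xi))_\xi$. The $\bar\xi$ are distinct and $h_j\le r$, so the vectors attached to $P=1,x,\dots,x^{h_j-1}$ have independent reductions. Consequently, the image $F_j$ of $\Per_j$ has dimension $h_j$, and its lattice of integral vectors reduces to
\begin{equation}\label{e:F}
\bar F_j=\bigl\{(\bar u_{j,\xi}P(\bar\xi))_\xi\bigm|P\in\Fb[x],\ \deg P<h_j\bigr\}.
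\end{equation}

\begin{prop}\label{p:stable}
For any $\varphi\in\End^0_E(A)$, the matrix $\sigma_j(M(\varphi))$ preserves $F_j$.
\end{prop}

\begin{proof}
After multiplying $\varphi$ by an integer, we may assume that $\varphi$ and the entries of $M=M(\varphi)$ are endomorphisms of $A$. Consider the map
\[q=\varphi\circ a_\xi-\sum_\eta M_{\xi\eta}\circ a_\eta:D\to A^{\rm an}.\]
By corollary \ref{c:matrix}, its reduction induces $0$ on $\Jac(Z)$, hence is constant. So $q$ takes its values in one residue class of $A$, which is an open polydisc. An invariant form $\omega$ is closed, hence exact on this polydisc, and $q^*\omega\sim0$.

The pull-back of an invariant form is additive in the map. For $\omega\in\Omega_j$, we therefore get
\[a_\xi^*\varphi^*\omega\sim\sum_\eta\sigma_j(M_{\xi\eta})\,a_\eta^*\omega.\]
As $\varphi^*\omega\in\Omega_j$, this reads $\Per_j(\varphi^*\omega)=\sigma_j(M)\Per_j(\omega)$.
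\end{proof}

We now return to an arbitrary field $k$, and state what will be used in the sequel.

\begin{thm}\label{t:key}
Let $p$ be an odd prime dividing $n$. Suppose that $f$ has a Morse reduction $\bar f$ modulo $p$, with critical points $x_1,\dots,x_r$. Define $z_\nu\in\Fb^*$ by $z_\nu^p=\bar f(x_\nu)^{-1}$, and put $\Delta={\rm diag}(z_1,\dots,z_r)$. Let $N\ge1$, and suppose given a chamber of length $\ge(2N+2)/p$, on which $h(\alpha)$ takes the value $h$.

If $\End^0_E(A)\ne E$, there exist $u_1,\dots,u_r\in\Fb^*$ and a nonscalar matrix $\Psi\in M_r(\Fb)$ which preserves the subspaces $\Delta^iF$, $0\le i<N$, where
\[F=\bigl\{(u_\nu P(x_\nu))_\nu\bigm|P\in\Fb[x],\ \deg P<h\bigr\}.\]
\end{thm}

\begin{proof}
By lemma \ref{l:spec}, we may place ourselves in the situation of section \ref{s:red}.

The integers $j\equiv1\pmod e$ such that $j/n$ lies in the chamber form an arithmetic progression with at least $2N+1$ terms, and at most $p$ terms. They are prime to $e$, and at most one of them is divisible by $p$. Hence $N$ consecutive terms $j_i=j_0+ie$, $0\le i<N$, are prime to $n$. Since $w_\xi^{ep}=f(\xi)$, formula \eqref{e:F} gives $\bar F_{j_i}=\Delta^i\bar F_{j_0}$. We take $F=\bar F_{j_0}$.

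Let $\varphi\in\End^0_E(A)$, $\varphi\notin E$. By corollary \ref{c:matrix}, $M(\varphi)$ is not scalar. Subtract an element of $E$ from $\varphi$, then multiply by an element of $E^*$. In this way we may arrange that $\sigma_{j_0}(M(\varphi))$ has entries in $\cO$, that one of its diagonal entries is $0$, and that one of its entries is a unit. Its reduction $\Psi$ is then not scalar.

As $j_i\equiv j_0\pmod e$, the automorphism $\sigma_{j_i}\sigma_{j_0}^{-1}$ fixes the elements of $\mu_n$ of order prime to $p$. So it belongs to the inertia group of $E/\Q$ at $p$. It follows that all the matrices $\sigma_{j_i}(M(\varphi))$ are integral, with the same reduction $\Psi$. By proposition \ref{p:stable}, $\Psi$ preserves every $\bar F_{j_i}$.
\end{proof}

\section{The case of polynomials}\label{s:pol}

In this section and the next one, $f$ is a monic separable polynomial of degree $d\ge3$. Thus $m=d$, $r=d-1$, $b_0=-d$, and $h_j=\lfloor jd/n\rfloor$ for $0<j<n$.

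\begin{thm}\label{t:end}
Let $p\ge4d^2$ be a prime. Suppose that $f$ has a reduction modulo $p$ satisfying conditions {\rm(1)--(3)} of the introduction. Then, for every multiple $n$ of $p$,
\[\End(A_n(f))=\Z[\mu_n].\]
In particular, $A_n(f)$ is simple and is not of CM type.
\end{thm}

We first prove a lemma on the set
\[I=\{j\in(\Z/n)^*\mid h_j=0\},\]
which is represented by the integers prime to $n$ in the interval $(0,n/d)$.

\begin{lemma}\label{l:I}
Let $p\ge4d^2$ be a prime dividing $n$, and let $\kappa\in(\Z/n)^*$.\\
a) If $\kappa I=I$, then $\kappa=1$.\\
b) If $n$ is a power of $p$ and $\kappa$ preserves $I\cup-I$, then $\kappa=\pm1$.
\end{lemma}

\begin{proof}
a) Put $e=n/p$ and $\ell=p/d$; note that $\ell\ge12$ and $p\ge37$. For a unit $j$, let $S_j$ be the set of integers in $(0,n/d)$ which are prime to $n$ and congruent to $j$ modulo $e$. It is obtained by deleting at most one term from a progression of step $e$ with at least $\ell-1$ terms. So it contains at least $(\ell-2)/2$ consecutive terms, and $\min S_j\le2e$. Multiplication by $\kappa$ modulo $n$ induces a bijection $s\mapsto s'$ from $S_j$ to $S_{\kappa j}$.

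Let $\kappa_0\equiv\kappa\pmod p$, with $|\kappa_0|<p/2$. If $s$ and $s+e$ lie in $S_j$, then $(s+e)'-s'$ and $\kappa_0e$ are congruent modulo $n$, and both are less than $n/2$ in absolute value. Hence they are equal. Applying this along the consecutive terms gives $|\kappa_0|(\ell-4)/2<\ell$, so $|\kappa_0|\le2$. The same argument applies to $\kappa^2$, which excludes $\kappa_0=\pm2$.

Suppose that $\kappa_0=-1$. The sums $s+s'$ are congruent to $(\kappa+1)j$ modulo $n$ and lie in $(0,2n/d)$, so they have a common value $t_j$. Taking $s$ minimal, we find $0<t_j<n/d+2e<n/2$. This contradicts $t_j+t_{-j}\equiv0\pmod n$.

So $\kappa_0=1$. The differences $s'-s$ are congruent to $(\kappa-1)j$ modulo $n$ and lie in $(-n/d,n/d)$. Their common value is $\min S_{\kappa j}-\min S_j$, which is less than $2e$ in absolute value. Thus $(\kappa-1)j/n$ is within $2/p$ of an integer, for every unit $j$. Let $q$ be the denominator of $(\kappa-1)/n$. As $j$ varies, we get modulo $1$ all the fractions $a/q$ with $a$ prime to $q$. If $q\ge2$, one of them is at distance $\ge1/6$ from $\Z$: take $a=1$ for $q=2$, $a=(q-1)/2$ for $q$ odd, $a=q/2-1$ for $4\mid q$, and $a=q/2-2$ otherwise. Hence $q=1$.

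b) Suppose that $\kappa\ne\pm1$. Since $1\in I$, we may assume after a change of sign that $2\le\kappa<n/d$. Let $j$ be the least integer prime to $p$ such that $\kappa j>n/d$. If $p\nmid j-1$, then $\kappa j<n/d+\kappa$. If $p\mid j-1$, then $2\kappa\le\kappa(j-2)<n/d$. In both cases $\kappa j<2n/d$. Hence $j\in I$, while $\kappa j\notin I\cup-I$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:end}]
We first show that $\End^0_E(A)=E$. Suppose not. By (1) and (2), $\bar f$ is Morse. The interval $(1/d,2/d)$ is a chamber with $h=1$, and $1/d\ge(4r+2)/p$. So theorem \ref{t:key} applies with $N=2r$. It gives a nonscalar matrix $\Psi$ and a vector $u$ with nonzero coordinates such that the vectors $v_i=\Delta^iu$, $0\le i<2r$, are eigenvectors of $\Psi$. Write $\Psi v_i=\psi_iv_i$.

By (1), the $z_\nu$ are distinct, so any $r$ consecutive $v_i$ form a basis. Put
\[\prod_\nu(T-z_\nu)=\sum_{s=0}^rR_sT^s,\qquad\Sigma=\{s\mid R_s\ne0\}.\]
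Then $0,r\in\Sigma$. For $0\le i<r$, the only linear relation between $v_i,\dots,v_{i+r}$, up to a scalar, is $\sum_sR_sv_{i+s}=0$. Applying $\Psi$ to it, we find
\[\psi_{i+s}=\psi_i\qquad(0\le i<r,\ s\in\Sigma).\]
Taking $s=r$ shows that $\psi_i$ only depends on $i$ modulo $r$. The resulting function on $\Z/r$ is invariant under translation by $\Sigma$.

Let $\delta=\gcd\Sigma$. It is prime to $p$ since $r<p$, and the set of the $z_\nu$ is stable under $\mu_\delta$. So is the set of critical values, and (3) gives $\delta=1$. Therefore all the $\psi_i$ are equal and $\Psi$ is scalar, a contradiction.

The centre $E_0$ of the semisimple algebra $\End^0(A)$ is now contained in $E$. So this algebra is central simple over $E_0$, and $E$ is a subfield equal to its own centraliser. For an embedding $E_0\to k$, the algebra $\End^0(A)\otimes_{E_0}k$ is a matrix algebra in which $E\otimes_{E_0}k$ is the diagonal. Hence embeddings of $E$ which agree on $E_0$ have the same multiplicity in the space of invariant differentials of $A$. In other words, $h_{\kappa j}=h_j$ for all $j$ and all $\kappa\in{\rm Gal}(E/E_0)$. By lemma \ref{l:I} a), $E_0=E$. Thus $\End^0(A)=E$, and $\End(A)$ contains the maximal order.
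\end{proof}

\begin{rks}
a) Conditions (1) and (3) cannot be dropped. The polynomial $x^d+x$ satisfies (1) and (2), and its curves are quotients of Fermat curves, so their Jacobians are of CM type. If $f(x)=g(x^2)$ with $\deg g\ge2$, then (1) fails and $A_n(f)$ is not simple.

b) For $x^3+ax+b$, the conditions mean that $ab(4a^3+27b^2)$ has nonzero reduction. After a translation, $x(x-1)(x-3)$ has $a=-7/3$ and $b=-20/27$, so the theorem applies to it for all $p\ge37$. For $x^d-dx+c$, they mean that $c\,(c^{d-1}-(d-1)^{d-1})$ has nonzero reduction.
\end{rks}

\section{Mumford--Tate groups}\label{s:mt}

Let $K\subset k$ be a finitely generated field containing $\mu_n$ and the roots of $f$, and choose an embedding $K\to\C$. Let $V=H^1(A_\C,\Q)$, provided with a $\mu_n$-invariant polarisation. We denote by $GU$ the algebraic group over $\Q$ of $E$-linear automorphisms of $V$ which multiply the polarisation by a scalar. It is connected, of dimension $r^2\phi(n)/2+1$.

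\begin{thm}\label{t:mt}
Keep the assumptions of theorem \ref{t:end}, and let $n$ be a power of $p$.\\
a) The Mumford--Tate group of $A=A_n(f)$ is $GU$. For every prime $l$, the Zariski closure $G_l$ of the image of ${\rm Gal}(\overline K/K)$ in $GL(V\otimes\Q_l)$ is $GU\otimes\Q_l$.\\
b) The Hodge and Tate conjectures hold for all powers of $A$.
\end{thm}

\begin{proof}
a) We have $G_l\subseteq GU\otimes\Q_l$. By \cite{de}, the identity component of $G_l$ is contained in the Mumford--Tate group extended to $\Q_l$, and the latter group is contained in $GU\otimes\Q_l$. So it is enough to show that $\dim G_l\ge\dim GU$. By lemma \ref{l:spec}, we may assume that $K$ is a number field.

Fix an embedding $E\to\C_l$. Let $\mathfrak g={\rm Lie}(G_l)\otimes\C_l$, and let $V_j\subset V\otimes\C_l$ be the eigenspace where $E$ acts through $\sigma_j$. It has dimension $r$. By Faltings' theorem \cite{fa} and theorem \ref{t:end}, $\mathfrak g$ acts semisimply, with commutant $E\otimes\C_l$. Hence each $V_j$ is irreducible under $\mathfrak s=[\mathfrak g,\mathfrak g]$, and the centre of $\mathfrak g$ acts on it by scalars.

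By Sen's theorem \cite{se}, $\mathfrak g$ contains the grading operator of the Hodge--Tate decomposition attached to any embedding $K\to\C_l$. Letting this embedding vary, we obtain for every $a\in(\Z/n)^*$ an element $H_a\in\mathfrak g$ which acts on each $V_j$ as a projector of rank $h_{aj}$. The component of $H_a$ in $\mathfrak s$ acts on $V_j$ as the traceless part of this projector.

Given $j$, choose $a$ such that $h_{aj}=1$. A theorem of Kostant \cite[th. 1.2]{ka} says that an irreducible semisimple subalgebra of $\mathfrak{sl}_r$ containing ${\rm diag}(r-1,-1,\dots,-1)$ is $\mathfrak{sl}_r$. So $\mathfrak s\to\mathfrak{sl}(V_j)$ is surjective.

Suppose that the maps attached to $j$ and $j'$ have the same kernel. Then $H_a$ is scalar on $V_j$ if and only if it is scalar on $V_{j'}$. This means that, for all $a$,
\[aj\in I\cup-I\iff aj'\in I\cup-I.\]
By lemma \ref{l:I} b), $j'=\pm j$. Thus $\mathfrak s$ has at least $\phi(n)/2$ simple factors isomorphic to $\mathfrak{sl}_r$.

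It remains to see that $\dim\mathfrak g/\mathfrak s\ge\phi(n)/2+1$. Taking traces on the $V_j$ maps $\mathfrak g/\mathfrak s$ to the space of functions on $(\Z/n)^*$, and the image contains all the translates of $j\mapsto h_j$. The span of these translates has dimension the number of characters $\chi$ such that $\sum_j\chi(j)h_j\ne0$. The trivial character is one of them. If $\chi$ is odd, the formula $h_j=d\langle j/n\rangle-\langle jd/n\rangle$ gives
\[\sum_j\chi(j)h_j=\bigl(d-\chi(d)^{-1}\bigr)B_{1,\chi}.\]
Since $n$ is a prime power, $B_{1,\chi}$ is the generalised Bernoulli number of the associated primitive character, and it is nonzero by Dirichlet's theorem. This proves a).

b) The Hodge group of $A$ is the full unitary group. By \cite[th. 0]{ri}, the Hodge classes on the powers of $A$ are then generated by divisor classes. By a), the Tate classes are spanned by the Hodge classes.
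\end{proof}

\begin{cor}\label{c:fixed}
a) Suppose that $f$ satisfies {\rm(1)--(3)} over $k$. There is a finite set $S$ of primes such that $\End(A_n(f))=\Z[\mu_n]$ whenever $n$ has a prime factor outside $S$. The conclusions of theorem \ref{t:mt} hold for all powers of all primes outside $S$.\\
b) Let $p\ge4d^2$. Consider the monic separable complex polynomials $f$ of degree $d$ such that the Jacobian of $y^p=f(x)$ has Mumford--Tate group smaller than $GU$. All their reductions modulo $p$ lie in the proper closed subset of $\mathbb A^d$ where one of {\rm(1)--(3)} fails.
\end{cor}

\begin{proof}
Let $R(T)$ be the monic polynomial of degree $d-1$ whose roots are the critical values. Its coefficients are polynomials over $\Z[1/d]$ in those of $f$. In characteristic $0$ or $>d$, conditions (1)--(3) say that the discriminant and the constant term of $R$ are nonzero, and that the degrees of its nonzero terms have greatest common divisor $1$. These conditions are open, and they hold for $x^d-dx+c$ with $c$ general. Whence b).

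For a), invert in $\Z[1/d,\lambda_1,\dots,\lambda_d]$ the discriminant and the nonzero coefficients of $R$. The resulting ring is a finitely generated domain of characteristic $0$, so it maps to $\Fb$ for all but finitely many $p$.
\end{proof}

\section{Arbitrary exponents}\label{s:gen}

We go back to the general $f$ of section \ref{s:cov}, and put $b=\max(|b_0|,\dots,|b_m|)$.

\begin{lemma}\label{l:chamber}
There is a chamber of length $\ge1/(4b)$ on which $0<h<r$.
\end{lemma}

\begin{proof}
If at least two of $b_0,\dots,b_m$ are positive and at least two are negative, take $(0,1/b)$. On it, $h+1$ is the number of negative $b_i$.

Otherwise, note that changing all signs amounts to replacing $\alpha$ by $1-\alpha$. So we may assume that exactly one $b_i$ is negative; it equals $-b$. Let $\beta$ be the largest of the others and $\tau=b-\beta\ge2$. It is enough to find an interval where no $\alpha b_i$ with $b_i>0$ is an integer, and where the sum of the corresponding $\langle\alpha b_i\rangle$ lies in $(1,2)$. Such an interval is a chamber with $h=1$.

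If $\beta\le\tau$, take $(1/b,2/b)$. If $\beta>\tau$, let $s=\lfloor\beta/\tau\rfloor\ge\beta/(2\tau)$ and take $((s-\frac14)/\beta,\,s/\beta)$. On this interval, $\langle\alpha\beta\rangle>3/4$ and $3/8<\alpha\tau<1$.
\end{proof}

\begin{thm}\label{t:gen}
Let $p\ge8bm^2$ be a prime dividing $n$. Suppose that $f$ has a Morse reduction modulo $p$, with critical values $s_1,\dots,s_r$, such that the ratios $s_\nu/s_{\nu'}$, $\nu\ne\nu'$, are pairwise distinct. Then $\End^0_E(A_n(f))=E$. In particular, $A_n(f)$ is not of CM type and has no nontrivial abelian subvariety stable under $\mu_n$.
\end{thm}

\begin{proof}
Suppose that $\End^0_E(A)\ne E$. By lemma \ref{l:chamber}, theorem \ref{t:key} applies with $N=r^2$ and $0<h<r$. The ratios $z_\nu/z_{\nu'}$, $\nu\ne\nu'$, are pairwise distinct, hence also different from $1$. Decompose $\Psi=\sum_z\Psi_z$ into eigenvectors for conjugation by $\Delta$. There are at most $r^2$ eigenvalues $z$, and the matrices
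\[\Delta^{-i}\Psi\Delta^i=\sum_zz^i\Psi_z,\qquad0\le i<r^2,\]
preserve $F$. By Vandermonde's determinant, each $\Psi_z$ preserves $F$.

For $z\ne1$, the matrix $\Psi_z$ has at most one nonzero entry. Now $F$ contains the vector $u=(u_\nu)$, whose coordinates are all nonzero, and it contains no coordinate vector since $h<r$. So $\Psi_z=0$, and $\Psi$ is diagonal.

As $\Psi$ is not scalar, one of its eigenprojectors splits the set of coordinates into two nonempty parts, of sizes $r'$ and $r''$. It splits $F$ accordingly as $F'\oplus F''$, and both summands are nonzero since $u\in F$. The elements of $F'$ correspond to the polynomials of degree $<h$ vanishing at $r''$ given points, so $\dim F'=h-r''$. Similarly $\dim F''=h-r'$. Hence $h=2h-r$, a contradiction.

Finally, if $A$ were of CM type, $E$ would be contained in a commutative subalgebra of $\End^0(A)$ of degree $2\dim A>[E:\Q]$. A nontrivial stable subvariety would give a nontrivial idempotent of $\End^0_E(A)$.
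\end{proof}

For covers of prime degree, the condition on the size of the exponents can be removed altogether.

\begin{cor}\label{c:all}
Let $m\ge3$, let $p>(8m^3)^m$ be a prime, and let $a_1,\dots,a_m$ be integers which are prime to $p$, as well as their sum. There is a dense Zariski open subset $U$ of $\mathbb A^m$ over $\Fb$ with the following property. If $(\lambda_1,\dots,\lambda_m)\in k^m$ has a reduction modulo $p$ in $U$, then the only endomorphisms of the Jacobian of
\[y^p=\prod_{i=1}^m(x-\lambda_i)^{a_i}\]
which commute with $\mu_p$ are the elements of $\Z[\mu_p]$.
\end{cor}

\begin{proof}
By the pigeonhole principle, there are an integer $c$ prime to $p$ and integers $b_i\equiv ca_i\pmod p$ such that $|b_i|<p/(8m^3)$ for $1\le i\le m$. Replacing the $a_i$ by the $b_i$ does not change the curve, and changes the action of $\mu_p$ by an automorphism. We then have $p\ge8bm^2$. So it is enough to check that the hypotheses of theorem \ref{t:gen} on $\bar f$ hold on a dense open set.

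If $x$ is a multiple critical point, the elements $t_i=1/(x-\bar\lambda_i)$ satisfy $\sum b_it_i=\sum b_it_i^2=0$. A nondegenerate quadratic form in $m\ge3$ variables does not vanish on a hyperplane. Hence such pairs $(x,\bar\lambda)$ form a variety of dimension $\le m-1$, and $\bar f$ is Morse on a dense open set.

On a finite \'etale cover of this set, the critical points $x_\nu$ are regular functions, and
\[d\log s_\nu=-\sum_i\frac{b_i\,d\bar\lambda_i}{x_\nu-\bar\lambda_i}.\]
These $r$ forms are linearly independent at every point, by Cauchy's determinant. So $s_1,\dots,s_r$ are algebraically independent on each component, and their ratios are generically distinct.
\end{proof}

\end{document}
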